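\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newenvironment{pf}{\begin{proof}[\sc Proof]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\qS}{\mathbb{S}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\baff}{\mathcal{B}^a}
\newcommand{\ebaff}{\mathcal{B}^e}
\newcommand{\qloop}{U_q(L\g)}
\newcommand{\qloopo}{U_q^0(L\g)}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
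\newcommand{\ad}{\operatorname{ad}}
\newcommand{\aand}{\qquad\text{and}\qquad}

\title[The abelian formula for the coroot lattice]
{A short proof of the abelian formula for the quantum Weyl group
action of the coroot lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra, and assume that $q\in\C^\times$
is not a root of unity. Gautam and Toledano Laredo proved that the
Chari--Pressley series are rational on every finite--dimensional type I
representation of $\qloop$, and that their normalised limits compute the
quantum Weyl group action of the coroot lattice. We give a short proof of
their theorem. It rests on one identity: on lowest weight vectors for
$U_q(\Lsl_2)$, the quantum Weyl element inverts a square root of the
Chari--Pressley series. This identity is proved by showing that its two
sides solve the same Baxter equation. It gives a closed formula for the
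series, from which both the rationality and the limit can be read off.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Fix a complex simple Lie algebra $\g$, with Cartan matrix
$(a_{ij})_{i,j\in\bfI}$ and symmetrising integers $d_i$. Let
$q\in\C^\times$ have infinite order, and set $q_i=q^{d_i}$. A
finite--dimensional representation of the quantum loop algebra $\qloop$
carries two natural families of commuting operators. One comes from the
commutative subalgebra $\qloopo$ generated by Drinfeld's elements
$\psi^\pm_{i,\pm k}$. The other comes from the coroot lattice inside the
affine braid group $\baff$. Gautam and Toledano Laredo \cite{GTL25}
expressed the second family in terms of the first. The purpose of this
note is to give a simpler proof of their result.

\subsection{}\label{ss:setup}

Beck's isomorphism \cite{Beck} identifies $\qloop$ with the algebra on
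the Kac--Moody generators $\E_j,\F_j,\K_j^{\pm1}$, where
$j\in\bfI\sqcup\{0\}$. It requires a choice of signs $o(i)=\pm1$,
$i\in\bfI$, opposite on adjacent nodes, and sends $\psi^\pm_{i,0}$ to
$\K_i^{\pm1}$.

Throughout, $V$ is a finite--dimensional representation of $\qloop$ of
type I. Thus $\K_j=q_j^{\HH_j}$ on $V$, with $\HH_j$ semisimple with
integer eigenvalues. The quantum Weyl group action
$\lambda_o:\baff\to\GL(V)$ sends the generator $T_j$ to the triple
$q$--exponential of $\E_j,\F_j$ recalled in \eqref{eq:triple}. We write
$L_i\in\baff$ for the lattice element attached to the simple coroot
$\alpha_i^\vee$.

\subsection{The Chari--Pressley series}

Put $\psi_i^\pm(z)=\sum_{k\geq0}\psi^\pm_{i,\pm k}z^{\mp k}$. Since $q_i$
has infinite order, the equation
\begin{equation}\label{eq:diff}
\PP_i^\pm(q_i^2z)=\K_i^{\mp1}\psi_i^\pm(z)\,\PP_i^\pm(z)
\end{equation}
has exactly one solution which is a power series in $z^{\mp1}$ with
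constant term $1$. These series go back to Chari and Pressley
\cite{CP91}, who used them to attach Drinfeld polynomials to highest
weight vectors.

\subsection{Main result}\label{ss:main}

We prove the main theorem of \cite{GTL25}, in the generality in which it
is stated there.

\begin{thm}[Gautam--Toledano Laredo]
The following holds on $V$, for every $i\in\bfI$.
\begin{enumerate}
\item $\PP_i^+(z)$ and $\PP_i^-(z)$ are the expansions, at $z=\infty$ and
$z=0$ respectively, of rational $\End(V)$--valued functions $P_i^+(z)$
and $P_i^-(z)$.
\item One has $z^{\HH_i}P_i^+(z)=C_iP_i^-(z)$ for an operator
$C_i\in\GL(V)$ commuting with $\qloopo$. Moreover,
\[C_i=\lim_{z\to0}z^{\HH_i}P_i^+(z)
=\lim_{z\to\infty}z^{\HH_i}P_i^-(z)^{-1}.\]
\item $\lambda_o(L_i)=(o(i)q_i)^{\HH_i}\,C_i^{-1}$.
\end{enumerate}
\end{thm}

\subsection{Idea of the proof}

The classical case serves as a guide. For the loop algebra
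$\Lsl_2[u,u^{-1}]$, the Chari--Pressley series is the square of
$G=(1-u/z)^{h/2}$. The Weyl element $s$ inverts $G$, so that
\[G^2=s^{-1}\cdot G^{-1}sG.\]
The second factor is the Weyl element of the $\Lsl_2$--triple
$\bigl((1-u/z)^{-1}e,\,h,\,(1-u/z)f\bigr)$. It is therefore rational in
$z$ on a finite--dimensional representation. After rescaling, this triple
tends to $(u^{-1}e,h,uf)$ as $z\to0$. The limit of $G^2$ is then a
product of two reflections, that is, a translation.

In the quantum case there is a factorisation
$\PP^+(z)=G(z)G(q^{-2}z)$, but the quantum Weyl element $S$ no longer
inverts $G(z)$. We show that it still does so on lowest weight vectors,
up to a shift of $z$:
\begin{equation}\label{eq:intro-refl}
G(z)\,S\,G(q^2z)\,w=Sw\qquad\text{whenever }F_0w=0.
\end{equation}
This is Theorem \ref{ss:refl}. Here $w$ need only be killed by the single
operator $F_0$. Such vectors generate any $V$, semisimple or not, and
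this is enough for the classical argument to go through.

\subsection{Comparison with the original proof}

The proof in \cite{GTL25} starts from the Chari--Pressley formula which
straightens products of divided powers of $E_0$ and $F_1$
\cite[Lemma 5.1]{CP97}. Summing that formula gives an identity which
implies rationality. Part (3) then requires the limit of this identity,
taken term by term, and a $q$--binomial summation.

None of these steps occurs below. They are replaced by
\eqref{eq:intro-refl}, which is proved from the defining relations by a
few commutators and a comparison of leading coefficients. The three parts
of the theorem then follow from one formula (Proposition
\ref{ss:formula}). The only results we quote are the representation
theory of $U_q(\Lsl_2)$ and the basic properties of the braid group
action and of Beck's isomorphism, all stated in Section
\ref{sec:background}.

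Two ideas are taken from \cite{GTL25}. The first is to reduce to rank $1$
by writing $L_i$ as a product of two conjugates of $T_i$. The second is
to compare two operators on a generating subspace, and then use their
commutation relations with the loop generators.

\subsection{Remarks}

The following earlier work is closely related, although our proofs do not
depend on it.

\begin{enumerate}
\item Up to conventions, $G(z)$ is the $\Lsl_2$ case of the series
$T_i(z)$ of Frenkel--Hernandez \cite{FH}, which is a limit of Baxter's
$Q$--operator. The series $t(z)$ of Section \ref{ss:t} is modelled on
the quantum trace of the $L$--operator, written in the Gauss coordinates
of Ding--Frenkel \cite{DF}. Equation \eqref{eq:baxter} is a form of
Baxter's $TQ$ relation \cite{Baxter}.
\item Counterparts of the relations \eqref{eq:AB} appear in Terwilliger's
work on alternating generators \cite[Lemma 5.2]{Ter} and, for Yangians,
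in \cite[\S2]{FWW}.
\item When $w$ is killed by \emph{all} the $F_k$, identity
\eqref{eq:intro-refl} amounts to the rank $1$ case of Chari's braid group
action on $\ell$--weights \cite{Chari}; see also Friesen--Weekes--Wendlandt
\cite{FWW}. We have not found it in the literature under the weaker
hypothesis $F_0w=0$.
\end{enumerate}

\subsection{Outline of the paper}

Section \ref{sec:background} collects standard material and carries out
the reduction to rank $1$. Identity \eqref{eq:intro-refl} is established
in Section \ref{sec:refl}, and Theorem \ref{ss:main} is deduced from it
in Section \ref{sec:proof}.

\section{Background and notations}\label{sec:background}

From now on the node $i\in\bfI$ is fixed and omitted from the notation.
In particular, we write $q,K,\HH,o$ for $q_i,\K_i,\HH_i,o(i)$. We set
$\kappa=q-q^{-1}$ and $[n]=(q^n-q^{-n})/\kappa$, and denote the
eigenspace of $\HH$ of weight $m$ by $V[m]$.

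\subsection{Representations of $U_q(\Lsl_2)$}\label{ss:sl2}

Call $(e,f)$ an \emph{$\Lsl_2$--pair} if $e,f$ are operators on $V$ of
weights $2,-2$ with $\kappa[e,f]=K-K^{-1}$. We allow the scalars to be
extended to a field containing $\C$. Under such a pair, $V$ is a direct
sum of irreducible representations of $U_q(\Lsl_2)$
\cite[Ch.~2]{Jantzen}. Consequently, for $n\geq0$:
\begin{itemize}
\item a vector in $V[n]$ is killed by $e$ if and only if it is killed by
$f^{n+1}$, and a vector in $V[-n]$ is killed by $f$ if and only if it is
killed by $e^{n+1}$;
\item the map $f:V[-n]\to V[-n-2]$ is surjective;
\item if the vectors $w_a\in V[-n_a]$ form a basis of $\Ker f$, then the
vectors $e^jw_a$, $0\leq j\leq n_a$, form a basis of $V$.
\end{itemize}

With $\exp_{q^{-1}}(x)=\sum_{r\geq0}q^{-r(r-1)/2}x^r/[r]!$, the quantum
Weyl element of the pair is
\begin{equation}\label{eq:triple}
\qS(e,f)=\exp_{q^{-1}}(q^{-1}eK^{-1})\exp_{q^{-1}}(-f)
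\exp_{q^{-1}}(qeK)\,q^{\HH(\HH+1)/2}.
\end{equation}
If $v\in V[n]\cap\Ker e$ and $f^{(r)}=f^r/[r]!$, then $\qS=\qS(e,f)$
sends $f^{(r)}v$ to $(-1)^{n-r}q^{(n-r)(r+1)}f^{(n-r)}v$ for
$0\leq r\leq n$ (see \cite{Saito} and \cite[\S8.3]{Jantzen}). Hence
$\qS$ maps $V[m]$ onto $V[-m]$ and $\Ker f$ onto $\Ker e$, and
\begin{gather}
\qS e\,\qS^{-1}=-fK,\qquad \qS f\,\qS^{-1}=-K^{-1}e,\label{eq:Sconj}\\
\qS^2w=(-q)^nw\qquad\text{for }w\in V[-n]\cap\Ker f,\label{eq:Ssq}\\
\qS(ae,a^{-1}f)=a^{\HH}\,\qS(e,f)\qquad\text{for a scalar }a\neq0.
\label{eq:Sscale}
\end{gather}

\subsection{Loop generators}

Let $E_k,F_k$ ($k\in\Z$) be the loop generators at the node $i$. They
have weights $2$ and $-2$. Define commuting elements $H_r$ ($r\neq0$) of
weight $0$ by
\[\psi^\pm(z)=K^{\pm1}\exp\Bigl(\pm\kappa\sum_{r\geq1}H_{\pm r}z^{\mp r}\Bigr).\]
Of Drinfeld's relations, we need only
\begin{gather}
[H_r,E_k]=\frac{[2r]}{r}E_{k+r},\qquad
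[H_r,F_k]=-\frac{[2r]}{r}F_{k+r},\label{eq:HE}\\
E_1E_0=q^2E_0E_1,\qquad F_1F_0=q^{-2}F_0F_1,\label{eq:plane}\\
\kappa[E_k,F_l]=\psi^+_{k+l}-\psi^-_{k+l},\label{eq:EF}
\end{gather}
where $\psi^\pm_{\mp r}=0$ for $r>0$. By \eqref{eq:EF}, $(E_0,F_0)$ and
$(E_{-1},F_1)$ are $\Lsl_2$--pairs. We set
\[S=\qS(E_0,F_0)\aand S'=\qS(E_{-1},F_1).\]

\subsection{Half--currents}\label{ss:currents}

Let $E(z)=\sum_{k\geq0}E_kz^{-k}$ and $F(z)=\sum_{k\geq0}F_kz^{-k}$.
Relation \eqref{eq:EF} gives
\begin{equation}\label{eq:psi}
\kappa[E(z),F_0]=\psi^+(z)-K^{-1}=\kappa[E_0,F(z)].
\end{equation}
The next lemma is standard \cite{BK,Her,GTL16}, and we include its proof.

\begin{lem}
On $V$, the series $E(z)$ is rational, and its expansion at $z=0$ is
$-\sum_{k\geq1}E_{-k}z^k$. The series $\psi^+(z)$ and $\psi^-(z)$ are
expansions of the same rational function $\psi(z)$.
\end{lem}

\begin{pf}
The operator $D=\ad(H_1)/[2]$ sends $E_k$ to $E_{k+1}$. It is therefore
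invertible on the finite--dimensional span of the $E_k$ in $\End(V)$.
The first claim follows from $E(z)=(1-z^{-1}D)^{-1}E_0$. For the second,
take $\psi(z)=K^{-1}+\kappa[E(z),F_0]$ and use \eqref{eq:EF}.
\end{pf}

\subsection{Braid groups and Beck's isomorphism}\label{ss:beck}

The extended affine braid group $\ebaff$ is the semidirect product of
$\baff$ with a group of automorphisms $\tau$ of the affine Dynkin
diagram, and $\tau T_j\tau^{-1}=T_{\tau(j)}$. It contains commuting
elements $Y_j$, $j\in\bfI$, attached to the fundamental coweights. One
has \cite[Ch.~3]{Macdonald}
\begin{equation}\label{eq:TY}
L_i=\prod_{j\in\bfI}Y_j^{a_{ij}}\aand T_i^{-1}Y_iT_i^{-1}=Y_iL_i^{-1}.
\end{equation}

The group $\ebaff$ acts on $\qloop$ by algebra automorphisms. The element
$\tau$ permutes the Kac--Moody generators, and $b\in\baff$ acts so that
$b(x)=\lambda_o(b)\,x\,\lambda_o(b)^{-1}$ on $V$ \cite[Ch.~37]{Lusztig}.
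By \cite[\S3 and Thm.~4.7]{Beck}, each $Y_j$ fixes $K$, the $Y_j$ with
$j\neq i$ fix $\E_i$, and the two presentations are identified
by\footnote{As prescribed in \cite[\S3.3]{GTL25}, $T_j$ acts by
conjugation by \eqref{eq:triple}, and the sign in Theorem \ref{ss:main}
(3) refers to this normalisation. The explicit formulae for $T_j$ printed
there describe the conjugate of this action by the involution which
negates all $\E_j$ and $\F_j$. In \eqref{eq:beck}, that change only
multiplies $o$ by $(-1)^{\mathsf h}$, where $\mathsf h$ is the Coxeter
number. Beck's theorem therefore holds in both normalisations.}
\begin{equation}\label{eq:beck}
E_k=o^k\,Y_i^{-k}(\E_i)\aand F_k=o^k\,Y_i^{k}(\F_i).
\end{equation}

\subsection{Rank $1$ reduction}\label{ss:rank1}

\begin{lem}
On $V$, one has $\lambda_o(L_i)=o^{\HH}S'S$. Moreover,
\begin{equation}\label{eq:SE1}
S'S\,E_1=E_{-1}\,S'S\aand SE_1S^{-1}=-K^{-1}F_1.
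\end{equation}
\end{lem}

\begin{pf}
Inverting the second relation in \eqref{eq:TY} gives
$L_i=(Y_iT_iY_i^{-1})\,T_i$. Write $Y_i=b\tau$ with $b\in\baff$, so that
$Y_iT_iY_i^{-1}=bT_{\tau(i)}b^{-1}$. This element acts on $V$ as the
quantum Weyl element of the pair
\[\bigl(b(\E_{\tau(i)}),b(\F_{\tau(i)})\bigr)
=\bigl(Y_i(\E_i),Y_i(\F_i)\bigr)=(oE_{-1},oF_1),\]
which is $o^{\HH}S'$ by \eqref{eq:Sscale}. Since $T_i$ acts as $S$, the
first claim follows.

Next, $L_i(E_1)=Y_i^2(E_1)=E_{-1}$ by \eqref{eq:TY} and \eqref{eq:beck}.
As $o^{\HH}$ commutes with $E_{-1}$, this is the first relation in
\eqref{eq:SE1}. It gives $SE_1S^{-1}=S'^{-1}E_{-1}S'$, which equals
$-K^{-1}F_1$ by \eqref{eq:Sconj}.
\end{pf}

\section{A reflection identity}\label{sec:refl}

\subsection{A square root of $\PP^+(z)$}

Define
\[G(z)=\exp\Bigl(-\sum_{r\geq1}\frac{H_r}{[2r]}z^{-r}\Bigr)
\aand G_j=G(q^{2j}z).\]
Comparing exponents, and then using \eqref{eq:diff}, we find
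\begin{equation}\label{eq:GP}
\psi^+(z)=KG_1G_{-1}^{-1}\aand \PP^+(z)=G_0G_{-1}.
\end{equation}
By \eqref{eq:HE}, $\Ad G_0$ acts on the span of the $E_k$ as
$\exp(-\sum_{r\geq1}z^{-r}D^r/r)=1-z^{-1}D$, where $DE_k=E_{k+1}$ as
above. Likewise, $\Ad G_0^{-1}$ sends $F_k$ to $F_k-z^{-1}F_{k+1}$. Hence
\begin{equation}\label{eq:AdG}
\begin{aligned}
G_0E_0G_0^{-1}&=E_0-z^{-1}E_1,&\qquad G_0^{-1}E_0G_0&=E(z),\\
G_0^{-1}F_0G_0&=F_0-z^{-1}F_1,&G_0F_0G_0^{-1}&=F(z).
\end{aligned}
\end{equation}

\subsection{The identity}\label{ss:refl}

\begin{thm}
If $w\in V$ and $F_0w=0$, then $S\,G(q^2z)\,w=G(z)^{-1}Sw$.
\end{thm}

We may assume that $w\in V[-n]$ with $n\geq0$. Then $v=Sw$ lies in
$V[n]\cap\Ker E_0$. Set
\[x(z)=G(q^2z)\,w\aand y(z)=G(z)^{-1}v.\]
To prove that $Sx(z)=y(z)$, we show that both series satisfy the same two
equations (Sections \ref{ss:baxter} and \ref{ss:vanish}), and that these
equations determine a solution from its constant term (Section
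\ref{ss:end}).

\subsection{An invariant series}\label{ss:t}

Put $A=G_0G_1^{-1}$ and $A'=G_0G_{-1}^{-1}$, so that $\psi^+(z)A=KA'$.
Consider the series of weight $0$
\begin{equation}\label{eq:t1}
t(z)=\kappa^2F(z)\,A\,E(z)+qKA'+q^{-1}K^{-1}A.
\end{equation}
Its constant term is the Casimir element $\kappa^2F_0E_0+qK+q^{-1}K^{-1}$.

\begin{lem}
The series $t(z)$ commutes with $E_0$ and $F_0$, and therefore with $S$.
\end{lem}

\begin{pf}
Let $B=G_1^{-1}E_0G_0$. By \eqref{eq:AdG}, $B=AE(z)=E(q^2z)A$. We claim
that
\begin{equation}\label{eq:AB}
[E_0,B]=0,\qquad q^2E_0A-AE_0=q\kappa B,\qquad
E_0A'-q^2A'E_0=-q\kappa A'E(z).
\end{equation}
The first relation follows from \eqref{eq:AdG} and \eqref{eq:plane}:
\[E_0B=G_1^{-1}(E_0-q^{-2}z^{-1}E_1)E_0G_0
=G_1^{-1}E_0(E_0-z^{-1}E_1)G_0=BE_0.\]
For the other two, note that $\Ad A$ acts on the span of the $E_k$ as
\[\frac{1-z^{-1}D}{1-q^{-2}z^{-1}D}=q^2-\frac{q\kappa}{1-q^{-2}z^{-1}D}.\]
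Thus $AE_0A^{-1}=q^2E_0-q\kappa E(q^2z)$, which is the second relation.
Replacing $z$ by $q^{-2}z$ turns $A$ into $A'^{-1}$, and gives the third.

By \eqref{eq:psi} and \eqref{eq:AB}, the commutators of $E_0$ with the
three terms of \eqref{eq:t1} are
\begin{align*}
[E_0,\kappa^2F(z)B]&=\kappa(\psi^+(z)-K^{-1})B
=\kappa KA'E(z)-\kappa K^{-1}B,\\
[E_0,qKA']&=q^{-1}K(E_0A'-q^2A'E_0)=-\kappa KA'E(z),\\
[E_0,q^{-1}K^{-1}A]&=q^{-1}K^{-1}(q^2E_0A-AE_0)=\kappa K^{-1}B.
\end{align*}
Their sum is zero. Finally, consider the anti--involution which exchanges
$E_k$ with $F_k$ and fixes $K$ and the $H_r$. It preserves the relations
\eqref{eq:HE}--\eqref{eq:EF} and fixes $t(z)$. Applying it to the above
computation gives $[F_0,t(z)]=0$.
\end{pf}

\subsection{Baxter's equation}\label{ss:baxter}

\begin{lem}
Each of the series $u=x,\ Sx,\ y$ satisfies
\begin{equation}\label{eq:baxter}
t(z)\,u(z)=q^{n+1}u(q^{-2}z)+q^{-n-1}u(q^2z).
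\end{equation}
\end{lem}

\begin{pf}
We have $E(z)y(z)=G_0^{-1}E_0v=0$, $A'y(z)=y(q^{-2}z)$ and
$Ay(z)=y(q^2z)$. The equation for $y$ is therefore immediate from
\eqref{eq:t1}.

For $x$, we move $F(z)$ to the right. Since
$\kappa\sum_{k=0}^mq^{-2k}=q-q^{-2m-1}$, relation \eqref{eq:EF} gives
\[\kappa^2[E(q^2z),F(z)]=q\psi^+(z)-q^{-1}\psi^+(q^2z)-\kappa K^{-1}.\]
Using $AE(z)=E(q^2z)A$ and $KA'=\psi^+(z)A$, we can rewrite
\eqref{eq:t1} as
\[t(z)=\bigl(\kappa^2E(q^2z)F(z)+q^{-1}\psi^+(q^2z)+qK^{-1}\bigr)A.\]
Now $Ax(z)=G_0w=x(q^{-2}z)$. This vector is killed by
$F(z)=G_0F_0G_0^{-1}$, and $\psi^+(q^2z)=KG_2G_0^{-1}$ sends it to
$q^{-n}x(q^2z)$. This proves the equation for $x$. The one for $Sx$
follows by Lemma \ref{ss:t}.
\end{pf}

\subsection{A second equation}\label{ss:vanish}

\begin{lem}
The operator $(F_0-z^{-1}F_1)^{n+1}$ kills both $y(z)$ and $Sx(z)$.
\end{lem}

\begin{pf}
By \eqref{eq:AdG},
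\[(F_0-z^{-1}F_1)^{n+1}y=G_0^{-1}F_0^{n+1}v=0,\qquad
(E_0-q^{-2}z^{-1}E_1)^{n+1}x=G_1E_0^{n+1}w=0.\]
By \eqref{eq:Sconj} and \eqref{eq:SE1},
\[S(E_0-q^{-2}z^{-1}E_1)S^{-1}=-(F_0-z^{-1}F_1K^{-2})K.\]
Since $Sx$ has weight $n$, it is therefore killed by
\[(F_0-c_0F_1)(F_0-q^{-2}c_1F_1)\cdots(F_0-q^{-2n}c_nF_1),
\qquad c_j=q^{2(n-j)}z^{-1}.\]
This product is symmetric in $c_0,\dots,c_n$, because \eqref{eq:plane}
gives
\[(F_0-aF_1)(F_0-q^{-2}bF_1)=F_0^2-q^{-2}(a+b)F_0F_1+q^{-2}abF_1^2.\]
Reversing the order of the $c_j$ turns it into $(F_0-z^{-1}F_1)^{n+1}$.
\end{pf}

\subsection{End of the proof}\label{ss:end}

The series $Sx(z)-y(z)$ has coefficients in $V[n]$ and no constant term.
Suppose that it is nonzero, with leading term $\delta z^{-r}$, $r\geq1$.
Lemma \ref{ss:vanish} gives $F_0^{n+1}\delta=0$, and hence $E_0\delta=0$.
The constant term of $t(z)$ thus acts on $\delta$ as $q^{n+1}+q^{-n-1}$.
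On the other hand, the coefficient of $z^{-r}$ in \eqref{eq:baxter} shows
that it acts as $q^{n+1+2r}+q^{-n-1-2r}$. These two scalars differ by
$\kappa^2[r][n+1+r]$, which is nonzero. This contradiction proves Theorem
\ref{ss:refl}.\qed

\section{Proof of Theorem \ref{ss:main}}\label{sec:proof}

\subsection{A formula for $\PP^+(z)$}\label{ss:formula}

We work over $\C(\!(z^{-1})\!)$, into which $\C(z)$ embeds by expansion
at infinity. Conjugating $(E_0,F_0)$ by $G_0^{-1}$ and rescaling gives
the $\Lsl_2$--pair
\[e(z)=-z^{-1}E(z),\qquad f(z)=F_1-zF_0.\]
Let $S(z)$ be its quantum Weyl element. By \eqref{eq:Sscale},
$G_0^{-1}SG_0=(-z)^{\HH}S(z)$. Finally, set $M(z)=z^{\HH}\PP^+(z)$, so
that $M(q^2z)=(q^2z)^{\HH}G_1G_0$ by \eqref{eq:GP}.

\begin{prop}
If $\xi\in V(\!(z^{-1})\!)$ is killed by $f(z)$, then for every $j\geq0$
\begin{equation}\label{eq:formula}
M(q^2z)\,e(z)^j\xi=(q^2E_1-q^4zE_0)^j\,KS^{-1}S(z)^{-1}\xi.
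\end{equation}
\end{prop}

\begin{pf}
We may assume that $\xi$ has weight $-n$. The vector $G_0\xi$ is killed
by $F_0$, so Theorem \ref{ss:refl} applies to it by linearity over
$\C(\!(z^{-1})\!)$. Together with \eqref{eq:Ssq}, it gives
\[G_1G_0\,\xi=S^{-1}G_0^{-1}SG_0\,\xi=(-z)^nS^{-1}S(z)\,\xi
=(qz)^nS^{-1}S(z)^{-1}\xi.\]
Multiplying by $(q^2z)^{-n}$ yields the case $j=0$. Next, \eqref{eq:AdG}
shows that
\[G_1G_0\,E(z)=G_1E_0G_0=(E_0-q^{-2}z^{-1}E_1)\,G_1G_0.\]
Hence $M(q^2z)\,e(z)=(q^2E_1-q^4zE_0)\,M(q^2z)$, and the general case
follows.
\end{pf}

\subsection{Rationality of $\PP^+(z)$ and its limit}\label{ss:limit}

By Lemma \ref{ss:currents}, $e(z)$ and $f(z)$ are rational and regular at
$z=0$, with values $E_{-1}$ and $F_1$. The exponentials in
\eqref{eq:triple} are finite sums, so $S(z)$ is also rational and regular
at $0$, with value $S'$. As $S'$ is invertible, $S(z)^{-1}$ is regular at
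$0$ as well.

Choose a basis of $\Ker F_1$ consisting of weight vectors
$w_a\in V[-n_a]$. Let $\rho_a$ be a right inverse of the surjection
$F_1:V[-n_a]\to V[-n_a-2]$. Then
\[\xi_a(z)=w_a-\rho_a\,(f(z)\rho_a)^{-1}f(z)\,w_a\]
is rational, is killed by $f(z)$, and takes the value $w_a$ at $z=0$.

The rational vectors $e(z)^j\xi_a(z)$, $0\leq j\leq n_a$, specialise at
$z=0$ to the basis $E_{-1}^jw_a$ of $V$. By \eqref{eq:formula}, their
images under $M(q^2z)$ are rational and regular at $0$. It follows that
$M(z)$ is rational and regular at $0$. In particular, $\PP^+(z)$ is the
expansion of a rational function $P^+(z)$.

Let $C=M(0)$. Setting $z=0$ in \eqref{eq:formula}, and using
\eqref{eq:SE1}, we obtain
\[C\,E_{-1}^jw_a=q^{2j}E_1^jK(S'S)^{-1}w_a=KE_1^j(S'S)^{-1}w_a
=K(S'S)^{-1}E_{-1}^jw_a.\]
Thus $C=K(S'S)^{-1}$, and in particular $C$ is invertible. By Lemma
\ref{ss:rank1},
\[\lambda_o(L_i)=o^{\HH}S'S=(oq)^{\HH}C^{-1},\]
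which is part (3) of the theorem.

\subsection{The series $\PP^-(z)$}

The operator $C$ commutes with $\qloopo$, because $\HH$ and $\PP^+(z)$
do. Equation \eqref{eq:diff} for $\PP^+(z)$ gives the identity of
rational functions
\[M(q^2z)=K\psi(z)M(z).\]
The expansion of $\psi(z)$ at $0$ is $\psi^-(z)$, by Lemma
\ref{ss:currents}. The Taylor series of $C^{-1}M(z)$ at $0$ therefore
solves the equation \eqref{eq:diff} defining $\PP^-(z)$, and has constant
term $1$. By uniqueness, $\PP^-(z)$ is the expansion of the rational
function $P^-(z)=C^{-1}z^{\HH}P^+(z)$. Lastly,
$z^{\HH}P^-(z)^{-1}=P^+(z)^{-1}C$ tends to $C$ as $z\to\infty$. This
completes the proof of parts (1) and (2).\qed

\end{document}
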